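\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[1]
\newcommand{\E}{\mathsf{E}}
\newcommand{\hE}{\widehat{\mathsf{E}}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Iterates of monotone maps]{The optimal rate of convergence for iterates of random monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the rescaled iterates of i.i.d.\ stationary monotone maps of the line approach the time-$1$ map of coalescing Brownian motions. Khanin and Li proved a power law with a small exponent. We show that the Wasserstein distance is $O(n^{-1/2})$, with no logarithmic loss, and that this is optimal. It is enough that the displacement has a third moment and that its covariance decays like $x^{-\beta}$ with $\beta>1$. No mixing or coalescence assumption is needed. For $\beta<1$ the optimal rate is $n^{-\beta/2}$.
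\end{abstract}

\maketitle

\section{Introduction}

Start a Brownian motion from every point of the line and let the paths merge when they meet. Arratia \cite{Arr} constructed this system and showed that only a locally finite set of positions survives at time $t>0$. Sending each starting point to its position at time $t$ defines a random nondecreasing step function $\Phi_t$. The composition of $n$ independent copies of $\Phi_1$ is a diffusive rescaling of $\Phi_1$ in law. Thus $\Phi_1$ is a fixed point of the renormalization that composes two independent copies of a random map and rescales the result.

Convergence to this fixed point was proved by Piterbarg \cite{Pit} for isotropic flows and by Norris and Turner \cite{NT} for localized disturbance flows. Dorogovtsev and Fomichov \cite{DF} gave Wasserstein bounds for Harris flows with compactly supported covariance. For iterates of i.i.d.\ piecewise constant maps, Khanin and Li \cite{KL} obtained a rate $n^{-K}$ under coalescence, moment and $\phi$-mixing assumptions. The exponent produced by the proof in their preprint is smaller than $1/10$. Zong \cite{Zong} recently adapted their method to disturbance flows and to the Hastings--Levitov model, again with small exponents.

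In this paper we show that the correct exponent in the theorem of Khanin and Li is $1/2$. After $k$ renormalization steps the distance to the fixed point is therefore $O(2^{-k/2})$, as in the Berry--Esseen theorem. The only decorrelation we use is the decay of the two-point covariance. We also find the optimal rate when this decay is slow, and we show that the third moment cannot be dispensed with. One borderline case is not settled: if we know only that the third moment is finite and the covariance is $O(1/x)$, our bound has an extra factor $\log n$.

The proofs in \cite{KL,Zong} couple whole trajectories and must control their collision times. We use Lindeberg's replacement method \cite{Lin} instead. This requires bounds on the derivatives of the coalescing Brownian semigroup that do not depend on the number of particles. We derive them from Warren's determinantal formula \cite{War}; see \cite{SU} for related formulas. As is usual for martingales (see, e.g., \cite{Rol}), the replacement method leaves a logarithm. We remove it by showing that covariance decay and monotonicity force the three-point correlation to be small off a sparse set, which the particles rarely visit.

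Section~\ref{sec:setting} contains the assumptions and the results. Section~\ref{sec:cbm} proves the derivative bounds. The upper bounds are proved in section~\ref{sec:proof} and the lower bounds in section~\ref{sec:lower}. Section~\ref{sec:app} contains the estimates on the gap between two trajectories.

\medskip
\textbf{Notations:} $\Delta_N=\{z\in\R^N:z_1\le\dots\le z_N\}$, $\partial_i=\partial/\partial z_i$ and $\chi_B(x)=\max(-B,\min(x,B))$. Maps of $\R$ act on vectors coordinatewise, and vectors are compared coordinatewise and measured in the maximum norm. The constants $C,c>0$ may change from line to line. They may depend on the law of the maps and on the order of a moment or derivative, but not on $n$ or on the number of particles.

\section{Assumptions and the main results}\label{sec:setting}

Let $(\Psi_{k+1,k})_{k\ge0}$ be i.i.d.\ nondecreasing right-continuous maps of $\R$. Put $\Psi_{n,0}=\Psi_{n,n-1}\circ\dots\circ\Psi_{1,0}$ and $\tilde\Psi_n=n^{-1/2}\Psi_{n,0}(n^{1/2}\,\cdot)$. Let $\psi(x)=\Psi_{1,0}(x)-x$; inside moments we write $\psi$ for $\psi(0)$. We assume:
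\begin{description}
\item[(H1)] The process $\psi(\cdot)$ is stationary, $\E\psi=0$ and $\E\psi^2=1$.
\item[(H2)] The covariance $b(x)=\E\psi(0)\psi(x)$ satisfies $|b(x)|\le C|x|^{-\beta}$ for some $\beta>0$.
\end{description}
We use the metric of \cite{KL} on nondecreasing maps:
\begin{gather*}
d(f,g)=\sum_{B\ge1}2^{-B}\big(\tilde d(\chi_B\circ f,\chi_B\circ g)\wedge1\big),\\
\tilde d(f,g)=\inf\{\eps>0: f(x-\eps)-\eps\le g(x)\le f(x+\eps)+\eps\ \text{for all }x\}.
\end{gather*}
It also makes sense for maps with values in $[-\infty,\infty]$. Let $\Wc_n$ be the infimum of $\E\, d(\tilde\Psi_n,\Phi_1)$ over all couplings.

\begin{theorem}\label{thm:main}
Assume (H1), (H2) and $\E|\psi|^\alpha<\infty$, where $\alpha\ge3$, $\beta\ge1$ and $(\alpha,\beta)\ne(3,1)$. Then
\[
\Wc_n\le Cn^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:slow}
Assume (H1) and (H2). If $\beta<1$, then $\Wc_n\le Cn^{-\beta/2}$. If $\beta=1$ and $\E|\psi|^3<\infty$, then $\Wc_n\le Cn^{-1/2}\log(n+1)$.
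\end{theorem}

\begin{theorem}\label{thm:lower}
The following bounds hold for all large $n$.
\begin{enumerate}[(a)]
\item Under (H1), if $\E|\psi|^3<\infty$ and $\E\psi^3\neq0$, then $\Wc_n\ge cn^{-1/2}$. This occurs for a map satisfying all the assumptions of \cite{KL}.
\item For each $\beta<1$ there is a map satisfying (H1) and (H2), with all moments of $\psi$ finite, for which $\Wc_n\ge cn^{-\beta/2}$.
\item There is a map satisfying (H1), with $b$ compactly supported and $\Pp(|\psi|>s)\le Cs^{-3}$, for which $\Wc_n\ge cn^{-1/2}\log n$.
\end{enumerate}
\end{theorem}

Khanin and Li assume (H1) and that $\psi$ is $\phi$-mixing with $\phi(s)\le Cs^{-\beta'}$, $\beta'>1$. By part (b) of the next lemma, these two hypotheses already imply those of Theorem~\ref{thm:main}. Their other hypotheses are not needed.

\begin{lemma}\label{lem:tails}
Assume (H1).
\begin{enumerate}[(a)]
\item If (H2) holds with $\beta<1$, then $\Pp(|\psi|>s)\le Cs^{-2-\beta}$.
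\item If $\psi$ is $\phi$-mixing with $\phi(s)\le Cs^{-\beta'}$, then $\psi(0)$ has exponential tails and (H2) holds for every $\beta<\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity, $\psi(0)>s+r$ implies $\psi>s$ on $[0,r]$, and $\psi(r)<-s-r$ implies $\psi<-s$ on $[0,r]$. With $r=s$ this gives $\Pp(|\psi|>2s)\le2s^{-4}\E(\int_0^s\psi)^2\le Cs^{-3}\int_0^s|b|$, which proves (a).

For (b), fix $s$ with $\phi(s)+\Pp(|\psi|>s)\le\frac12$. The event that $|\psi(js)|>s$ for all $0\le j\le k$ has probability at most $2^{-k}$. Taking $r=ks$ gives exponential tails. Now use the inequality $|b(x)|\le2\phi(x)^{1/p}\|\psi\|_p\|\psi\|_{p/(p-1)}$ of \cite[Lemma 1.1]{Ibr} with $p$ close to $1$.
\end{proof}

\section{Coalescing Brownian motion}\label{sec:cbm}

Besides scaling and reflection invariance, we use two known facts. The first is self-duality \cite{Arr,TW}: for finitely many points $z_j,v_l$,
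\begin{equation}\label{eq:dual}
\big(\ONE\{\Phi_t(z_j)\le v_l\}\big)_{j,l}\overset{\mathrm d}=\big(\ONE\{z_j\le\Phi_t(v_l)\}\big)_{j,l}.
\end{equation}
The second is that the distinct positions at time $t$ have $k$-point densities at most $(\pi t)^{-k/2}$, for any set of starting points \cite[Lemma 2]{MRTZ}. Hence the number $\eta(I)$ of positions in a set $I$ at time $1/2$ satisfies
\begin{equation}\label{eq:neg}
\E\eta(I)\le|I|,\qquad \E(1+s)^{\eta(I)}\le e^{s|I|}\quad(s\ge0).
\end{equation}

For $F:\Delta_N\to\R$ let $P_tF(z)=\E F(\Phi_t(z))$. The goal of this section is the following.

\begin{proposition}\label{prop:smooth}
Let $F$ be bounded and continuous. Then $u(t,z)=P_tF(z)$ is smooth on $(0,\infty)\times\Delta_N$, up to the boundary, and:
\begin{enumerate}[(a)]
\item $\partial_tu=\frac12\sum_i\partial_i^2u$.
\item If $i\ne j$ and $\mathcal D$ is a constant coefficient differential operator symmetric in $z_i,z_j$, then $\mathcal D\partial_i\partial_ju=0$ wherever $z_i=z_j$.
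\item For $p\ge0$ and $i\in\{i_1,\dots,i_r\}$, with $C_{r,p}$ independent of $N$,
\[
|\partial_{i_1}\cdots\partial_{i_r}u(t,z)|\le C_{r,p}\,t^{-r/2}\sup_{x}\frac{|F(x)|}{(1+|x_i-z_i|/\sqrt t)^p}.
\]
\end{enumerate}
\end{proposition}

For nondecreasing $y\in(-\infty,\infty]^M$, $a\in\R^M$ and a standard Brownian motion $W$, put
\begin{align*}
D_y(a)&=\det\big[\ONE\{a_l\le y_{l'}\}-\ONE\{l<l'\}\big]_{l,l'},\\
U_y(t,a)&=\det\big[\Pp(a_l+W(t)\le y_{l'})-\ONE\{l<l'\}\big]_{l,l'}.
\end{align*}
Call the index $l$ \emph{ordered} if $a_{l'}\le a_l$ for all $l'<l$ and $a_{l'}\ge a_l$ for all $l'>l$. We note three properties.
\begin{enumerate}[(D1)]
\item $|D_y(a)|\le1$. Each row is, up to sign, the indicator of an interval of columns, so the matrix is totally unimodular.
\item If $a_{l'}>y_l$ for all $l'\ge l$, then $D_y(a)=0$. Indeed, the block with rows $\ge l$ and columns $\le l$ vanishes.
\item If $l$ is ordered, then $D_y(a)=D_{y_{<l}}(a_{<l})\,\ONE\{a_l\le y_l\}\,D_{y_{>l}}(a_{>l})$. For $a_l>y_l$ this is (D2), and otherwise the matrix is block triangular. In particular $D_y(a)=\ONE\{a\le y\}$ on $\Delta_M$.
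\end{enumerate}
For coalescing motions the next lemma is Warren's formula $\Pp(\Phi_t(w)\le y)=U_y(t,w)$ \cite{War}.

\begin{lemma}\label{lem:det}
Let $A=(A_1,\dots,A_M)$ be Brownian motions in a common filtration, started from $w$, with $d\langle A_l,A_{l'}\rangle=0$ on $\{A_l\ne A_{l'}\}$. Then $\E D_y(A(t))=U_y(t,w)$.
\end{lemma}

\begin{proof}
The determinant $U_y$ is linear in each row, so it solves the heat equation on $\R^M$. For $l\ne l'$, the function $\partial_l\partial_{l'}U_y$ is antisymmetric in $a_l,a_{l'}$. By It\^o's formula $U_y(t-s,A(s))$ is a bounded martingale. Let $s\uparrow t$.
\end{proof}

For $a\in\{0,\dots,N\}^M$, let $\pi_a$ be the signed measure on the nondecreasing sequences in $\{0,\dots,N\}^M$ such that $\pi_a\{a':a'\le y\}=D_y(a)$ for all such sequences $y$. This system is unitriangular, so $\pi_a$ exists and is unique.

\begin{lemma}\label{lem:pi}
If all but $K$ indices of $a$ are ordered, then $\pi_a$ has total variation at most $8^K$. If $a_{l'}\ge i$ for all $l'\ge l$, then $\pi_a$ is carried by $\{a'_l\ge i\}$.
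\end{lemma}

\begin{proof}
By (D3), $\pi_a$ is a product of point masses at the ordered indices and of one measure for each maximal run of the other indices. Consider a run of length $k$, and let $V$ be the set of its values. Its determinant vanishes if the first threshold is below $\min V$. Otherwise it is unchanged when the thresholds are rounded down to $V$. So the measure lives on the nondecreasing sequences in $V^k$, of which there are at most $4^k$. Each atom is a $k$-fold difference of the distribution function, hence at most $2^k$ in modulus by (D1). This proves the first claim. By (D2), the distribution function vanishes on the lower set $\{y_l<i\}$, which proves the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{Step 1: reductions.} Call $F$ a grid function if $F(x)=H\big((\#\{j:x_j\le v_l\})_l\big)$ for some finite set of points $v_1<v_2<\cdots$. Such an $F$ is a linear combination of indicators of sets $\{x\le y\}$. Thus $u$ is a linear combination of the functions $U_y$, so it is smooth and satisfies (a) and (b). It suffices to prove (c) for grid functions. The general case then follows by rounding $x$ to finer and larger grids and applying the Arzel\`a--Ascoli theorem.

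We may take $t=1$ and $z$ in the interior of $\Delta_N$. Splitting $F$ according to the sign of $x_i-z_i$ and reflecting one part, we may assume $|F(x)|\le(1+(x_i-z_i)_+)^p$.

\emph{Step 2: a signed representation.} Let $\kappa(x)=\#\{j:z_j\le x\}$. By \eqref{eq:dual}, $u(1,z)=\E H(\kappa(\Phi_1(v)))$. Condition on $\Phi_{1/2}$, let $w_1<\dots<w_M$ be the distinct values of $\Phi_{1/2}(v_l)$, and regard $H$ as a function of the corresponding $M$ variables.

Let $\Zc$ and $\Zc'$ be the sets of points at distance $<2$ and $\le1$, respectively, from $\{z_{i_1},\dots,z_{i_r}\}$. These sets stay fixed when we differentiate in $z$. Take independent Brownian motions $W_l$ from $w_l$ on $[0,\frac12]$. Let $A_l$ follow $W_l$ until it first meets one of $A_1,\dots,A_{l-1}$ at a point \emph{outside} $\Zc$, and follow that path afterwards. Thus paths cross freely in $\Zc$, and paths that meet outside $\Zc$ stay together. Apply Lemma~\ref{lem:det} to $A$ and to the coalescing motions, with thresholds among $z_1,\dots,z_N,\infty$. This gives
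\begin{equation}\label{eq:rep}
u(1,z)=\E\int H\,d\pi_a,\qquad a=\kappa(A(\tfrac12)).
\end{equation}
Let $K$ be the number of paths $A_l$ that visit $\Zc$. Every other path has an ordered index, because it cannot be crossed.

\emph{Step 3: differentiation.} Consider the first time $W_l$ is in $\Zc'$, and its successive returns to $\Zc'$ after leaving $\Zc$. Call $W_l$ \emph{settled} if, after one of these times $\sigma_l\le\frac12$, it stays in $\Zc$ until time $\frac12$. Otherwise put $\sigma_l=\frac12$; in that case $W_l(\frac12)\notin\Zc'$. Condition also on all $\sigma_l$ and all stopped paths $W_l(\cdot\wedge\sigma_l)$. This determines which paths merge and which components of $\Zc$ each path visits.

The endpoints $W_l(\frac12)$ remain independent. By the strong Markov property, a settled endpoint has a density equal to the heat kernel killed outside $\Zc$, started at $W_l(\sigma_l)$, run for time $\frac12-\sigma_l$, and normalized. The normalizing constant is at least $c$, since $W_l(\sigma_l)$ is at distance at least $1$ from $\Zc^c$. Either $\sigma_l=0$, or $W_l(\sigma_l)$ is at distance $1$ from $\{z_{i_1},\dots,z_{i_r}\}$. By the method of images, each derivative of the density is bounded by a constant within distance $\frac12$ of these points.

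The conditional expectation in \eqref{eq:rep} is an integral of $\int H\,d\pi_a$ against a product measure. It has one factor for each unabsorbed $W_l$, namely the law of $\kappa(W_l(\frac12))$. The derivatives fall only on settled factors, so they produce at most $K^r$ terms. In each term a differentiated factor is zero or a signed measure of bounded mass on the two values that $\kappa$ takes next to one of the $z_{i_q}$. Every sequence $a$ that occurs is therefore obtained by moving settled endpoints within their components of $\Zc$. The paths that do not visit $\Zc$ keep ordered indices, so $\pi_a$ has total variation at most $8^K$.

Let $R\ge0$ be the least number such that no path with $w_l>z_i+R$ visits the component of $\Zc$ containing $z_i$. All these paths have $a_l\ge i$. Put $V=\sup\{y:\Phi_{1/2}(y)\le z_i+R\}$. By Lemma~\ref{lem:pi}, $\pi_a$ charges only sequences that describe configurations with $x_i\le v_l$ for all grid points $v_l>V$. On such sequences $|H|\le(1+(V-z_i)_+)^p$. Hence
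\[
|\partial_{i_1}\cdots\partial_{i_r}u(1,z)|\le C\,\E\big[K^r8^K(1+(V-z_i)_+)^p\big].
\]

\emph{Step 4: moments.} Let $R'$ be the largest initial distance to $\Zc$ of a path that visits $\Zc$. Given $w$, each $A_l$ is a Brownian motion. A union bound and \eqref{eq:neg} give $\Pp(R\vee R'\ge s)\le Ce^{-cs^2}$. Since
\[
\Pp(V>z_i+2s)\le\Pp(R>s)+\Pp\big(\Phi_{1/2}(z_i+2s)\le z_i+s\big),
\]
all moments of $(V-z_i)_+$ are bounded. Also, $K$ is at most the number of $w_l$ within distance $R'$ of $\Zc$. Splitting according to $\lfloor R'\rfloor=s$ and using \eqref{eq:neg} and the Cauchy--Schwarz inequality, we get $\E\theta^K\le C\sum_{s\ge0}e^{C\theta^2(s+1)-cs^2}$ for every $\theta>1$. This proves (c).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We prove Theorems~\ref{thm:main} and~\ref{thm:slow} together. Let $n\ge8$, $L=\sqrt n$ and $\gamma=\beta\wedge1$. By Lemma~\ref{lem:tails}(a), in all cases
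\begin{equation}\label{eq:stand}
|b(x)|\le C(1+|x|)^{-\gamma},\qquad \E\big[\psi^2(|\psi|\wedge s)\big]\le Cs^{1-\gamma}\quad(s\ge1).
\end{equation}
The letters $\ell,\lambda,\Lambda$ always denote elements of $\{1,2,4,\dots\}$. Put
\[
q_s=\E\min(\psi^4/s,\,s\psi^2),\qquad s\ge1.
\]
Then $q_s\ge c/s$, $q_s\ge s^2\E[|\psi|;|\psi|>s]$ and $\sum_\Lambda q_\Lambda\le C\E|\psi|^3$. Let $\eps_\Lambda=\Lambda^{1-\gamma}$ for Theorem~\ref{thm:slow}, and $\eps_\Lambda=q_\Lambda+(\Lambda/L)^c$ with a small $c$ for Theorem~\ref{thm:main}. Both theorems then say that $L\Wc_n\le C\sum_{\Lambda\le L}\eps_\Lambda$.

By Kantorovich duality it suffices to show
\begin{equation}\label{eq:goal}
|\E F(\Psi_{n,0})-\E F(\Phi_n)|\le C\sum_{\Lambda\le L}\eps_\Lambda
\end{equation}
for $F(f)=L\,\mathcal F(L^{-1}f(L\,\cdot))$, where $\mathcal F$ is $1$-Lipschitz for $d$ and $0\le\mathcal F\le1$.

Fix a large integer $A$. A \emph{step map} equals $-\infty$ on $(-\infty,-A)$, equals $+\infty$ on $[A,\infty)$, and takes values $z_1\le\dots\le z_N$ on finitely many intervals partitioning $[-A,A)$. Put $U_t(f)=\E F(\Phi_t\circ f)$. For a fixed partition we write $F(z)$ and $u(t,z)$ for $F(f)$ and $U_t(f)$. Let $\omega(x)=(1+|x|/L)^{-2}$.

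\begin{lemma}\label{lem:der}
If the intervals have length at most $\ell$, then for $0<t\le n$,
\[
|\partial_{i_1}\cdots\partial_{i_r}u(t,z)|\le C(\ell\wedge\sqrt t)\,t^{-r/2}\min_{q}\omega(z_{i_q})^7.
\]
\end{lemma}

\begin{proof}
Fix $z$ and $i\in\{i_1,\dots,i_r\}$. Let $F^\circ(x)$ be the value of $F$ after $x_i$ is replaced by the median $x_i^\circ$ of $x_{i-1},z_i,x_{i+1}$, where $x_0=-\infty$ and $x_{N+1}=\infty$. Then $P_tF^\circ$ does not depend on the $i$-th coordinate.

The point $x_i^\circ$ lies between $x_i$ and $z_i$. The replacement moves the map by at most $\ell\wedge|x_i-z_i|$ in $\tilde d$. It is not seen by the cutoff $\chi_{BL}$ unless the segment between $x_i$ and $z_i$ meets $[-BL,BL]$. Summing the weights $2^{-B}$ gives
\[
|F(x)-F^\circ(x)|\le C(\ell\wedge|x_i-z_i|)\,\omega(z_i)^7(1+|x_i-z_i|/L)^{14}.
\]
Apply Proposition~\ref{prop:smooth}(c) to $F-F^\circ$ with $p=15$.
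\end{proof}

We follow the trajectories $Z_k(y)=\Psi_{k,0}(y)$ of the integers $y\in[-A,A)$, which we call labels. Let $f_k$ be the step map equal to $Z_k(y)$ on $[y,y+1)$. Most trajectories soon become redundant, and we discard them in stages.

Let $J$ be the largest integer with $4^J\le n/2$, and let $A$ be a multiple of $2^J$. Put $k_0=0$, $k_h=4^h$ for $1\le h\le J$, and $k_{J+1}=n$. \emph{Stage} $h$ consists of the steps $k_h\le k<k_{h+1}$. In this stage we write
\[
\ell=2^h,\qquad m=L/\ell,
\]
and we divide the labels into \emph{cells} $[a\ell,(a+1)\ell)$.

For $y,y+1$ in one cell, call the gap $[Z_k(y),Z_k(y+1)]$ \emph{closed} if its length is at most $\ell^{-2}$ at some time $k\le k_h$. In addition, close all gaps of a cell if its first or last trajectory makes a jump larger than $\ell$ by time $k_h$. \emph{Retain} the first label of each cell, and the right label of each gap that is not closed. Let $N_a$ be the number of retained labels in cell $a$.

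\begin{lemma}\label{lem:few}
For all $p$, $\E N_a^p\le C_p$. At any time $k\ge k_h$, the expected total length of the closed gaps of a cell is at most $C\eps_\ell$.
\end{lemma}

This is proved in the appendix. Let $f_k'$ be the step map in which each label takes the position of the last retained label not exceeding it. Its partition is known at time $k_h$ and has intervals of length at most $\ell$. Below, $z$ denotes the vector of retained positions at the current time $k$, and $u$ refers to this partition.

We also exclude very long jumps. Let $\Bc$ be the event that $|\psi(x)|>r_x:=L+|x|/2$ for some $x$. On this event, monotonicity gives an interval of length $r_x/2$ on which $|\psi(y)|>r_x/2$ and $L+|y|\le3r_x$. So by \eqref{eq:stand},
\begin{equation}\label{eq:bad}
\Pp(\Bc)\le6\int\Pp\big(6|\psi|>L+|y|\big)\frac{dy}{L+|y|}\le CL^{-2-\gamma}.
\end{equation}
Let $\hE_k$ denote expectation restricted to the event that $\Bc$ occurs for none of the first $k$ maps. With $t=n-k-1$ and $\xi_i=\psi(z_i)$ for an independent copy of $\psi$, the error made in step $k$ is
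\[
\Ec_k(z)=\E\big[u(t,z+\xi);\Bc^c\big]-u(t+1,z).
\]

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{k<n}|\hE_k\Ec_k|\le C\sum_{\Lambda\le L}\eps_\Lambda$, uniformly in $A$.
\end{lemma}

\begin{proof}[Derivation of Theorems~\ref{thm:main} and~\ref{thm:slow} from Lemma~\ref{lem:key}]
Consider stage $h$ and $k\in\{k_h,k_{h+1}\}$. We pass from $f_k$ to $f'_k$ by treating the closed gaps from right to left. Each time, we slide the block of labels at the right end of the gap to its left end. By Lemma~\ref{lem:der} with $r=1$ (and by continuity if $k=n$),
\[
|U_{n-k}(f_k)-U_{n-k}(f_k')|\le\frac Cm\int_\Sigma\omega(x)\,dx,
\]
where $\Sigma$ is the union of the closed gaps. We have $\sum_a\omega(x+a\ell)\le Cm$ for all $x$. By stationarity and Lemma~\ref{lem:few}, the right side has expectation at most $C\eps_\ell$.

Within a stage, $\hE_{k+1}U_{n-k-1}(f'_{k+1})-\hE_kU_{n-k}(f'_k)=\hE_k\Ec_k$. Summing over all steps and stages gives
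\[
|\hE_nF(f_n)-\E F(\Phi_n\circ f_0)|\le C\sum_{\Lambda\le L}\eps_\Lambda.
\]
Replacing $\hE_n$ by $\E$ costs at most $Ln\Pp(\Bc)\le CL^{1-\gamma}$. Now let $A\to\infty$. Since $|F(f)-F(f\circ\lfloor\cdot\rfloor)|\le1$, we obtain \eqref{eq:goal}.
\end{proof}

It remains to prove Lemma~\ref{lem:key}.

\subsection{The retained particles}
At step $k$ of stage $h$, put
\[
\nu_i=\frac{\omega(z_i)}m,\qquad \nu=\sum_i\nu_i\delta_{z_i},\qquad Q=1+\nu(\R),\qquad \nu^*=\sup_x\nu\big([x,x+2\ell\sqrt m]\big).
\]

\begin{lemma}\label{lem:nu}
We have $\hE_kQ^p\le C_p$ and $\hE_k[Q^3\nu^*]\le Cm^{-1/8}$. If $r\le3$, $0\le G\le C$ on $\R^r$, and $\sup_x\E G(\Psi_{k-k_h,0}(x))\le\eps$, then $\hE_k[Q\int G\,d\nu^r]\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=(1+x_+^2/L^2)^{-p}$. For $|s|\le L+|x|/2$, Taylor's formula gives
\[
\varphi(x+s)\le\varphi(x)+\varphi'(x)s+C\varphi(x)s^2/L^2.
\]
For large $C$ the right side is nonnegative for all $s$. Hence $\E[\varphi(x+\psi(x));\Bc^c]\le(1+C/n)\varphi(x)$, and so $\hE_k\varphi(Z_k(y))\le C\varphi(y)$.

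Let $\omega_a$ be the largest value of $\omega$ at a position of cell $a$. Monotonicity and the last bound, or its mirror image, give $\hE_k\omega_a^p\le C\omega(a\ell)^p$. By Lemma~\ref{lem:few}, the $\nu$-mass $\nu^{(a)}\le N_a\omega_a/m$ of the cell has $p$-th norm under $\hE_k$ at most $C\omega(a\ell)/m$. Summing over $a$ bounds the moments of $Q$.

Let $\zeta_a$ be the largest distance from $a\ell$ to a position of cell $a$, divided by $\ell$. Since $k\le8\ell^2$, monotonicity gives $\E\zeta_a^2\le C$. At most $C\sqrt m$ cells with $\zeta_a\le\sqrt m$ meet a given interval of length $2\ell\sqrt m$. Therefore
\[
\nu^*\le Cm^{1/4}\Big(\sum_a(\nu^{(a)})^2\Big)^{1/2}+\sum_a\nu^{(a)}\ONE\{\zeta_a>\sqrt m\}.
\]
So $\hE_k\nu^*\le Cm^{-1/4}$. As $\nu^*\le Q$, the Cauchy--Schwarz inequality gives the second claim.

Finally, fix cells $a_1,\dots,a_r$. Let $\bar G$ be the sum of $G$ over the $N_*=\prod_qN_{a_q}$ tuples of retained particles in them. Conditioning at time $k_h$ gives $\E\bar G^2\le C\E[N_*\bar G]\le C\eps\,\E N_*^2\le C\eps$. Thus $\hE_k[Q\bar G\prod_q\omega_{a_q}]\le C\sqrt\eps\prod_q\omega(a_q\ell)$. Sum over the cells and divide by $m^r$.
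\end{proof}

\subsection{One step of the replacement}
For the last step, Lemma~\ref{lem:der} with $r=1,2$, the heat equation and \eqref{eq:bad} give $|\Ec_{n-1}|\le CQ$.

Now let $t=n-k-1\ge1$, and let $\Lambda$ be the largest power of $2$ not exceeding $\ell\wedge\sqrt t$. Then $\sqrt t\ge cm\Lambda$, and each value of $\Lambda$ occurs for at most $C\Lambda^2$ steps. In the stages $h<J$ we have $\Lambda=\ell$. Lemma~\ref{lem:der} gives
\begin{equation}\label{eq:d}
|\partial_{i_1}\cdots\partial_{i_r}u|\le C\Lambda^{1-r}\nu_{i_1}\cdots\nu_{i_r},\qquad 1\le r\le7.
\end{equation}
This holds at all times in $[t,t+1]$ and at all $z'\in\Delta_N$ with $|z_i'-z_i|\le2L+|z_i|/2$ for every $i$.

If $i<j$ and $z_j-z_i\le2\Lambda$, we can move $z_{i+1},\dots,z_j$ linearly to $z_i$ within this region. At the end of the move Proposition~\ref{prop:smooth}(b) applies. Therefore
\begin{equation}\label{eq:cov}
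|\partial_i\partial_ju|\le CQ\Lambda^{-2}\nu_i\nu_j\big((z_j-z_i)\wedge\Lambda\big),
\end{equation}
which for larger gaps is just \eqref{eq:d}. In the same way, for $z_j-z_i\le2\Lambda$ and $l\ne i,j$,
\begin{equation}\label{eq:diag}
|(\partial_i+\partial_j)\partial_i\partial_ju|+\nu_l^{-1}|\partial_l\partial_i\partial_ju|\le CQ\Lambda^{-3}\nu_i\nu_j(z_j-z_i).
\end{equation}

Put $v=\sum_i\partial_i^3u$ and $T_\Lambda(x)=\E\prod_{q=1}^3\chi_\Lambda(\psi(x_q))$ for $x\in\R^3$.

\begin{lemma}\label{lem:step}
We have $|\Ec_k|\le CQ^3\Lambda^{-1-\gamma}$. If $\gamma=1$, then
\begin{multline}\label{eq:exp}
\Ec_k=\sum_{i<j}\partial_i\partial_ju\;b(z_j-z_i)+\frac16\sum_{i,j,l}\partial_i\partial_j\partial_lu\;T_\Lambda(z_i,z_j,z_l)\\
+O\big(Q^4\Lambda^{-2}(q_\Lambda+\Lambda/L)\big),
\end{multline}
with derivatives taken at $(t,z)$. If $\gamma=1$, the error $\Ec_k[v]$ defined with $v$ in place of $u$ satisfies $|\Ec_k[v]|\le CQ^4\Lambda^{-5}$.
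\end{lemma}

\begin{proof}
Let $Y=Q^{-1}\sum_i\nu_i|\xi_i|$. By Jensen's inequality, $\E\varphi(Y)\le\E\varphi(|\psi|)$ for every convex $\varphi\ge0$ with $\varphi(0)=0$. The functions $y^2(y\wedge\Lambda)$ and $\min(y^4/\Lambda,\Lambda y^2)$ are comparable to such functions, namely $\Lambda y^3/(y+\Lambda)$ and $\Lambda y^4/(y+\Lambda)^2$. On $\Bc^c$, the $r$-th derivative of $s\mapsto u(t,z+s\xi)$ on $[0,1]$ is at most $C\Lambda^{1-r}(QY)^r$.

The second order Taylor remainder is thus at most $CQ^3\Lambda^{-2}Y^2(Y\wedge\Lambda)$ on $\Bc^c$. By \eqref{eq:stand}, its expectation is at most $CQ^3\Lambda^{-1-\gamma}$.

For \eqref{eq:exp}, add to the Taylor polynomial the cubic term evaluated at $\chi_\Lambda(\xi)$. If $Y>\Lambda$, the new remainder is at most $CQ^3\Lambda^{-1}Y^2$. If $Y\le\Lambda$, it is at most
\[
CQ^4\Lambda^{-3}Y^4+CQ^2\sum_i\nu_i|\xi_i|\ONE\{|\xi_i|>\Lambda\}.
\]
So its expectation on $\Bc^c$ is at most $CQ^4\Lambda^{-2}q_\Lambda$.

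By \eqref{eq:stand} and \eqref{eq:bad}, $\E[\xi_i^2;\Bc]\le CL^{-\gamma}$ and $\E[|\xi_i|;\Bc]\le CL^{-1-\gamma}$. Also $|u|\le L$. Hence the expectation of either polynomial on $\Bc$ is $O(Q^3\Lambda^{-1}L^{-\gamma})$. In the unrestricted expectation the linear term vanishes. The constant term and the diagonal quadratic terms add up to $u+\partial_tu=u(t+1,z)+O(Q^2\Lambda^{-3})$. This proves \eqref{eq:exp}. By \eqref{eq:cov} and \eqref{eq:stand}, the off-diagonal quadratic terms are $O(Q^3\Lambda^{-1-\gamma})$, which proves the first claim.

The function $v$ also solves the heat equation, and $\partial_i\partial_jv=0$ where $z_i=z_j$. It satisfies $|v|\le CQ\Lambda^{-2}$, and \eqref{eq:d} for $r\le4$ with the extra factor $Q\Lambda^{-3}$. The proof of the first claim therefore gives the last.
\end{proof}

The first claim and Lemma~\ref{lem:nu} prove Lemma~\ref{lem:key} with $\eps_\Lambda=\Lambda^{1-\gamma}$, and hence Theorem~\ref{thm:slow}. We record a version of the same computation for a few particles.

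\begin{lemma}\label{lem:three}
Assume (H1) and $\E|\psi|^3<\infty$. Let $x\in\Delta_N$ with $N\le3$, and put $Z_k=\Psi_{k,0}(x)$. For $G$ bounded and $1$-Lipschitz,
\[
\E G(Z_s)-P_sG(x)=\sum_{k=0}^{s-2}\sum_{i<j}\E\big[\partial_i\partial_jP_{s-k-1}G(Z_k)\,b(Z^j_k-Z^i_k)\big]+O(\log(s+1)).
\]
If (H2) holds with $\beta\ge1$, there is a coupling with $\E|Z_s-\Phi_s(x)|\le C\log(s+1)$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:der}, the derivatives of $P_tG$ of order $r$ are $O(t^{(1-r)/2})$. Taylor's formula gives an error $O(1/t)$ in the step with $t=s-k-1\ge1$, and the last step costs $O(1)$. This proves the expansion. As in \eqref{eq:cov}, $|\partial_i\partial_jP_tG(z)|\le C(z_j-z_i)/t$. For $\beta\ge1$ the sum is thus $O(\log(s+1))$, and Kantorovich duality gives the coupling.
\end{proof}

\subsection{The three-point correlation}
For the rest of this section the assumptions of Theorem~\ref{thm:main} hold. For $x\in\R^3$ define
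\[
H_\lambda=\chi_\lambda(\psi(x_2))\chi_\lambda(\psi(x_3))-\chi_{\lambda/2}(\psi(x_2))\chi_{\lambda/2}(\psi(x_3)),\qquad g_\lambda(x)=\E[\psi(x_1)H_\lambda],
\]
where the subtracted term is omitted for $\lambda=1$. Then $|H_\lambda|\le2\lambda^2$ and $\Pp(H_\lambda\ne0)\le C\lambda^{-\alpha}$. H\"older's inequality and the properties of $q_\Lambda$ give
\begin{equation}\label{eq:g}
|g_\lambda|\le C,\qquad\sum_\lambda|g_\lambda(0)|\le C,\qquad\Big|T_\Lambda-\sum_{\lambda\le\Lambda}g_\lambda\Big|\le q_\Lambda.
\end{equation}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}[(a)]
\item $|g_\lambda(x)-g_\lambda(x')|\le C(|x-x'|/\lambda)^{2/15}$.
\item For $M\ge2$, let $S(x_2,x_3)$ be the set of $x_1$ such that $|g_\lambda(x')|>1/M$ for some $x'$ with $|x'-x|\le M\lambda$. Then $|S(x_2,x_3)|\le CM^{30}\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be the increment of $\psi$ over an interval of length $\delta$, and let $a\ge4\delta$. Take $\lfloor a/2\delta\rfloor$ consecutive such increments $D_i$, with sum $\bar D$. Monotonicity gives $D_i\ge-\delta$, so
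\[
\sum_i|D_i|\ONE\{|D_i|>a\}\le(\bar D+a/2)\ONE\{\bar D>a/2\}.
\]
Since $\E|\bar D|^3\le C$, we get $\E[|D|;|D|>a]\le C\delta a^{-3}$. For $\delta=\theta^5\lambda$, $a=\theta\lambda$ and $\theta\le\frac12$, this yields
\[
\E[|D|;|D|>\theta\lambda]\le C\theta^2\lambda^{-2},\qquad\Pp(|D|>\theta\lambda)\le C\theta\lambda^{-3}.
\]
Shifting $x_1$ by $\delta$ therefore changes $g_\lambda$ by at most $\theta\lambda\E|H_\lambda|+C\theta^2\le C\theta$. Shifting $x_2$ or $x_3$ by $\delta$ changes $H_\lambda$ by at most $C\lambda(|D|\wedge\lambda)$, and only on an event of probability at most $C\lambda^{-3}$. This change has $L^{3/2}$ norm at most $C\theta^{2/3}$. H\"older's inequality proves (a).

(b) Fix $x_2,x_3$ and $0<\eta<1$. Let $I$ be a bounded measurable subset of $\{x_1:|g_\lambda(x)|>\eta\}$ with $|I|\ge\lambda$. Integrating $g_\lambda$ against its sign over $I$ and using the Cauchy--Schwarz inequality,
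\[
\eta^2|I|^2\le C\lambda^{4-\alpha}\iint_{I\times I}|b(y-y')|\,dy\,dy'.
\]
If $\beta>1$, the double integral is at most $C|I|$. If $\beta=1$, then $\alpha>3$, and it is at most $C|I|\log(2+|I|)\le C|I|\lambda^{\alpha-3}(|I|/\lambda)^{1/2}$. In both cases $|I|\le C\eta^{-4}\lambda$. So every slice of $\{|g_\lambda|>1/2M\}$ in the first variable has measure at most $CM^4\lambda$.

If $x_1\in S(x_2,x_3)$, then by (a) the set $\{|g_\lambda|>1/2M\}$ has volume at least $cM^{-23}\lambda^3$ in the cube of side $4M\lambda$ centered at $x$. Integrating over $x_1$ gives $cM^{-23}\lambda^3|S|\le(4M\lambda)^3\cdot CM^4\lambda$.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $s\ge1$, $\theta=\lambda/\sqrt s$, $x\in\R^3$ and $Z_k=\Psi_{k,0}(x)$. Put $X_k=|Z^1_k-Z^2_k|$. For $M\ge2$,
\begin{gather}
\Pp(\lambda/M<X_s\le M\lambda)\le CM\theta^{1/20},\label{eq:E1}\\
\E\big[|g_\lambda(Z_s)|;\ |Z_s^1-Z_s^2|\wedge|Z_s^1-Z_s^3|>\lambda\big]\le C\theta^c.\label{eq:E2}
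\end{gather}
\end{lemma}

\begin{proof}
We may assume $\theta\le1$. Note that $\log(s+1)\le C\lambda(1+|\log\theta|)$.

Put $\rho=M\lambda\theta^{-1/10}$, $s'=\lceil\rho^2\theta^{-1/2}\rceil$ and $R=2\rho\theta^{-3/10}$. If $s'>s/2$, then $M\theta^{1/20}\ge\frac12$ and \eqref{eq:E1} is trivial. Otherwise split according to $X'=X_{s-s'}$.
\begin{itemize}
\item Given $X'\le\rho$, the bound \eqref{eq:sqrt} of the appendix shows that $X_s>\lambda/M$ has probability at most $C\sqrt{M\rho/\lambda}\,\theta^{1/10}=CM\theta^{1/20}$.
\item The Brownian gap at time $s-s'$ has density at most $C/\sqrt s$ on $(0,\infty)$. By the coupling of Lemma~\ref{lem:three}, $\Pp(\rho<X'\le R)\le C\log(s+1)/\rho+CR/\sqrt s$.
\item Given $X'>R$, Chebyshev's inequality shows that $X_s\le M\lambda$ has probability at most $Cs'/R^2$.
\end{itemize}
Each bound is $O(M\theta^{1/20})$, which proves \eqref{eq:E1}.

For \eqref{eq:E2} take $M=2\theta^{-1/100}$, and couple $Z_s$ with $W=\Phi_s(x)$ by Lemma~\ref{lem:three}. The event $|Z_s-W|>M\lambda$ has probability at most $C\theta^c$. By \eqref{eq:E1}, so does the event that the distance from $Z_s^1$ to $Z_s^2$ or $Z_s^3$ lies in $(\lambda,2M\lambda]$. On the rest of the event in \eqref{eq:E2} we have $W^1\ne W^2,W^3$, and either $|g_\lambda(Z_s)|\le1/M$ or $W^1\in S(W^2,W^3)$.

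The law of $W$ can be realized by letting the first particle follow an independent Brownian motion until it meets one of the other two. Hence
\[
\Pp\big(W^1\ne W^2,W^3,\ W^1\in S(W^2,W^3)\big)\le CM^{30}\lambda/\sqrt s\le C\theta^c.\qedhere
\]
\end{proof}

\subsection{Removing the logarithm}
We now prove Lemma~\ref{lem:key} with $\eps_\Lambda=q_\Lambda+(\Lambda/L)^c$. The remainder in \eqref{eq:exp} has the required size, so we must estimate the two sums there. Call them $\mathrm I$ and $\mathrm{II}$. By \eqref{eq:cov},
\[
|\mathrm I|\le C\Lambda^{-2}Q\int G\,d\nu^2,\qquad G(x)=\min\big(|x_1-x_2|,\,1,\,\Lambda/|x_1-x_2|\big).
\]

\smallskip
\noindent\textbf{Stages $h<J$.} Here $\Lambda=\ell$ and $\Lambda/L=1/m$. Separating the pairs at distance at most $\ell\sqrt m$ gives $\int G\,d\nu^2\le Q\nu^*+Q^2m^{-1/2}$. So $\hE_k|\mathrm I|\le C\Lambda^{-2}m^{-1/8}$ by Lemma~\ref{lem:nu}.

Next, $|\mathrm{II}|\le C\Lambda^{-2}\int|T_\Lambda|\,d\nu^3$. Since $|T_\Lambda|\le C$, the triples with $x_1$ within distance $\ell$ of $x_2$ or $x_3$ contribute at most $CQ^2\nu^*$ to the integral. For the other triples we replace $T_\Lambda$ by $\sum_{\lambda\le\ell}g_\lambda$, at a cost $Q^3q_\Lambda$.

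Suppose $\ell/m<\lambda\le\ell$, and take $M=2m^{1/300}$. For fixed $x_2,x_3$, the set $S(x_2,x_3)$ contains the $\lambda$-neighborhood of $\{x_1:|g_\lambda(x)|>1/M\}$. By Lemma~\ref{lem:sparse}(b), the latter set is covered by $CM^{30}$ intervals of length $2\lambda$. Hence
\[
\hE_k\int|g_\lambda|\,d\nu^3\le\hE_k\big[Q^3/M+CM^{30}Q^2\nu^*\big]\le Cm^{-c}.
\]
There are at most $C\log(2m)$ such $\lambda$, so they contribute $Cm^{-c}$ in total.

For $\lambda\le\ell/m$ we use \eqref{eq:E2} and Lemma~\ref{lem:nu}. These $\lambda$ contribute at most $C\big(\ell/(m\sqrt{k-k_h+1})\big)^c$ in total. The average of this over the stage is at most $Cm^{-c}$.

The stage has at most $4\ell^2$ steps, so it contributes at most $C(q_\ell+m^{-c})\le C\eps_\ell$.

\smallskip
\noindent\textbf{Stage $J$.} Here $m\le\sqrt8$. For $k\le3n/4$ we have $\Lambda\ge cL$, and these steps contribute $O(1)$ by the first claim of Lemma~\ref{lem:step}. Let $k>3n/4$, so that $s=k-k_J\ge n/4$.

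Take $M=2(L/\Lambda)^{1/100}$. Then $G\le1/M$ unless $|x_1-x_2|$ lies in one of the intervals $(\lambda/M,M\lambda]$ with $\lambda\le\Lambda$. By \eqref{eq:E1} and Lemma~\ref{lem:nu}, $\hE_k|\mathrm I|\le C\Lambda^{-2}(\Lambda/L)^c$.

For $x\in\R^3$ choose a permutation $x^*$ of $x$ whose first entry is at distance at least $\frac12\diam x$ from the other two. As $T_\Lambda$ is symmetric, $T_\Lambda(x)=\sum_{\lambda\le\Lambda}g_\lambda(x^*)+O(q_\Lambda)$. Put
\[
G_\lambda(x)=\big|g_\lambda(x^*)-g_\lambda(0)\ONE\{\diam x\le2\lambda\}\big|.
\]
We claim that $\sup_x\E G_\lambda(\Psi_{s,0}(x))\le C(\lambda/L)^c$. Take $M=2(L/\lambda)^{1/100}$. When the diameter exceeds $2\lambda$, use \eqref{eq:E2}. When it lies in $(\lambda/M,2\lambda]$, use \eqref{eq:E1}. When it is at most $\lambda/M$, use Lemma~\ref{lem:sparse}(a) and the translation invariance of $g_\lambda$. This proves the claim.

By Lemma~\ref{lem:nu}, up to an error whose expected modulus is at most $C\Lambda^{-2}\eps_\Lambda$, we may therefore replace $6\,\mathrm{II}$ by
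\[
\sum_{\lambda\le\Lambda}g_\lambda(0)\sum_{i,j,l}\partial_i\partial_j\partial_lu\;\ONE\{\diam(z_i,z_j,z_l)\le2\lambda\}.
\]
In the inner sum, the terms with $i=j=l$ add up to $v$. The terms with two distinct indices combine into multiples of $(\partial_i+\partial_j)\partial_i\partial_ju$. By \eqref{eq:diag}, the inner sum is thus $v+O(Q^4\lambda\Lambda^{-3})$. Summed over all steps, these errors contribute at most
\[
C\sum_\Lambda\sum_{\lambda\le\Lambda}|g_\lambda(0)|\,\lambda/\Lambda\le C.
\]

Since $\sum_\lambda|g_\lambda(0)|\le C$, it remains to bound $\sum_k|\hE_kv(t,z)|$. We apply the replacement argument to $v$ itself, from time $k_J$ to time $k$. At time $k_J$ we have $|v|\le CQL^{-2}$. The errors $\Ec_{k'}[v]$ in the steps $k_J\le k'<k$ have total expectation at most $C\sum_{\Lambda'\ge\Lambda}\Lambda'^{\,2}\Lambda'^{\,-5}\le C\Lambda^{-3}$, by Lemma~\ref{lem:step}. Also $|v(t,z)-v(t+1,z)|\le CQ^2\Lambda^{-4}$. Hence
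\[
|\hE_kv(t,z)|\le C(L^{-2}+\Lambda^{-3}),
\]
and the sum over $k$ is bounded. This proves Lemma~\ref{lem:key} and Theorem~\ref{thm:main}. \qed

\section{Lower bounds}\label{sec:lower}

Let $\varphi$ be smooth with compact support, and let $\theta$ be smooth with $\theta'$ of compact support. Then $I_\varphi(f)=\int\varphi(y)\theta(f(y))\,dy$ is bounded and Lipschitz for $d$. To see this, we may assume that $\varphi\ge0$ and that $\theta$ is nondecreasing, with $\theta=\theta\circ\chi_B$. If $\tilde d(\chi_B\circ f,\chi_B\circ g)<\eps$, then $\theta(g(y))\le\theta(f(y+\eps))+C\eps$, and it remains to integrate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal N$ be standard normal. Choose $\varphi,\theta$ so that $h(x)=\int\varphi(y)\theta(x+y)\,dy$ has $\E h'''(\mathcal N)\neq0$. We have $\E I_\varphi(\tilde\Psi_n)=\E h(S_n/L)$, where $S_n$ is a sum of $n$ independent copies of $\psi(0)$. Replace the summands by Gaussians one at a time, and expand as in Lemma~\ref{lem:step} with $\Lambda=L$. The normalized hybrid sums converge in law to $\mathcal N$, uniformly in the step. This gives
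\begin{equation}\label{eq:edge}
L\big(\E I_\varphi(\tilde\Psi_n)-\E I_\varphi(\Phi_1)\big)=\tfrac16\E\big[\chi_L(\psi)^3\big]\big(\E h'''(\mathcal N)+o(1)\big)+O(q_L).
\end{equation}

(a) If $\E|\psi|^3<\infty$, then $q_L\to0$, and \eqref{eq:edge} gives the bound. For an example, let $\Pi$ be a Poisson process of rate $1$ and put $\Psi_{1,0}(x)=1+\max(\Pi\cap(-\infty,x])$. Then $1-\psi(0)$ is exponential with mean $1$, so (H1) holds and $\E\psi^3=-2$. The map is piecewise constant and merges two points at distance $r$ with probability $e^{-r}$. It is $\phi$-mixing with $\phi(s)\le e^{-s}$, because once $\Pi$ has a point in $(0,s]$, the values of $\psi$ on $[s,\infty)$ depend only on $\Pi\cap(0,\infty)$. Its covariance is $e^{-|x|}$.

(b) Let $\psi_0$ be the displacement in the example above. Put $\psi(x)=\psi_0(x/\sigma)$, where $\sigma\ge1$ is independent of $\psi_0$ and $\Pp(\sigma>s)=s^{-\beta}$. The map $x+\psi(x)$ is nondecreasing, and $b(x)=\E e^{-|x|/\sigma}$ is comparable to $(1+|x|)^{-\beta}$.

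Take $\theta$ nondecreasing and nonconstant, and $G(x)=L\,\theta(x_1/L)\theta(x_2/L)$ on $\Delta_2$. With $p_t$ the heat kernel, Warren's formula gives
\[
\partial_1\partial_2P_tG(x)=L\iint_{y_1<y_2}\det\big[p_t(y_j-x_i)\big]\,d\theta(y_1/L)\,d\theta(y_2/L)\ge0.
\]
This is at least $c/L$ when $n/2\le t\le n$ and $-x_1,x_2\in[L/2,3L]$. Start two trajectories in $[-2L,-L]$ and $[L,2L]$. At each time $k\le n/100$ they are in this region with probability at least $\frac12$, by Chebyshev's inequality. Lemma~\ref{lem:three} then gives
\[
\E G(Z_n)-P_nG(x)\ge cL^{1-\beta}-C\log n.
\]
Average over the starting points, using smooth densities $\varphi_1$ on $[-2,-1]$ and $\varphi_2$ on $[1,2]$. The expectations of the Lipschitz functional $I_{\varphi_1}I_{\varphi_2}$ at $\tilde\Psi_n$ and at $\Phi_1$ then differ by at least $cL^{-\beta}$ for large $n$.

(c) Let $\psi_0(x)=\sum_{k\in\mathbb Z}\zeta_k\rho(x-k-U)$. Here $U$ is uniform on $[0,1]$, and the $\zeta_k$ are i.i.d., independent of $U$, with $|\zeta_k|\le1$, $\E\zeta_k=0$ and $\E\zeta_k^3\ne0$. The function $\rho$ is smooth and supported in $[0,1]$, with $|\rho'|\le1$, $\int\rho=0$ and $\int\rho^3\ne0$. The covariance $b_0$ of $\psi_0$ is even, is supported in $[-1,1]$ and has integral zero.

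Put $\psi(x)=\sigma\psi_0(x/\sigma)$, where $\sigma\ge1$ is independent of $\psi_0$ and $\Pp(\sigma>s)=s^{-3}$. Then $x+\psi(x)$ is nondecreasing and $\Pp(|\psi|>s)\le s^{-3}$. For $x\ge1$,
\[
b(x)=3\int_1^\infty s^{-2}b_0(x/s)\,ds=\frac3x\int_0^xb_0=0.
\]
Moreover $q_L=O(1)$ and $\E\chi_L(\psi)^3=3\E\psi_0(0)^3\log L+O(1)$, where $\E\psi_0(0)^3\neq0$. Rescale space to normalize the variance and apply \eqref{eq:edge}.
\end{proof}

\section{Appendix}\label{sec:app}

Assume (H1) and (H2). The gap $X_k=\Psi_{k,0}(x)-\Psi_{k,0}(0)$, $x\ge0$, is a Markov chain and a nonnegative martingale. We estimate it with a concave power as Lyapunov function, an idea used for this chain in \cite{KL} following \cite{AIM}.

\begin{lemma}\label{lem:gap}
For $R\ge0$, with the convention $0/0=0$,
\begin{equation}\label{eq:occ}
\sum_{k\ge0}\E\frac{(X_k\wedge1)^2}{(X_k+R)^{3/2}}\le C\big(\sqrt{x+R}-\sqrt R\big).
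\end{equation}
If $\rho\ge x\vee1$ and $s\ge\rho^2$, then
\begin{equation}\label{eq:sqrt}
\E\sqrt{X_s}\le C\sqrt\rho\,(\rho^2/s)^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(x)=\E|\psi(x)-\psi(0)|$. For large $x$ the uniformly integrable variables $(\psi(x)-\psi(0))^2$ have mean at least $1$, so $w(x)\ge c$. Since $w(jx)\le jw(x)$ for integers $j\ge1$, it follows that $w(x)\ge c(x\wedge1)$ for all $x\ge0$.

Let $Y=X_1+R$ and $a=\E Y=x+R>0$. By the Cauchy--Schwarz inequality, $w(x)^2\le4a\,\E(\sqrt Y-\sqrt a)^2$. Hence
\[
\sqrt a-\E\sqrt Y=\frac{\E(\sqrt Y-\sqrt a)^2}{2\sqrt a}\ge\frac{w(x)^2}{8a^{3/2}}.
\]
Summing along the chain proves \eqref{eq:occ}.

For $r\ge1$ we have $\sqrt X\le X/\sqrt r+r^2(X\wedge1)^2X^{-3/2}$. Since $\E\sqrt{X_k}$ is nonincreasing, averaging over $k<s$ and using \eqref{eq:occ} with $R=0$ gives $\E\sqrt{X_s}\le\rho/\sqrt r+Cr^2\sqrt\rho/s$. Take $r=\rho(s/\rho^2)^{2/5}$.
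\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
For $h=0$ there are no gaps. Let $h\ge1$, so that $k_h=\ell^2$. Let $Y_k$ be the distance between the first and last trajectories of the cell, and let $\sigma$ be the first time that one of them jumps by more than $\ell$.

By optional stopping, at any time $k\ge\ell^2$ the gaps closed by the first rule have expected total length at most $\ell\cdot\ell^{-2}$. The second rule adds at most
\[
\E[Y_\sigma;\sigma\le\ell^2]\le\ell^2\big(2\ell\,\Pp(|\psi|>\ell)+4\E[|\psi|;|\psi|>\ell]\big)\le6\ell^2\E[|\psi|;|\psi|>\ell].
\]
Both terms are at most $C\eps_\ell$.

Let $n_k$ be the number of gaps that have stayed above $\ell^{-2}$ up to time $k$; it is nonincreasing. Consider a gap of current length $x$, and let $1\le s\le\ell^2$. The gap ever reaches $\sqrt s$ with probability at most $x/\sqrt s$. By \eqref{eq:occ} with $R=\sqrt s$, its expected time in $[1,\sqrt s]$ is at most $Cx\sqrt s$. By \eqref{eq:occ} with $R=0$, its expected time in $(\ell^{-2},1)$ is at most $C\ell\sqrt x$. So it stays above $\ell^{-2}$ for $s$ more steps with probability at most $C(x/\sqrt s+\ell\sqrt x/s)$.

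At time $k$ the lengths of the gaps sum to $Y_k$, and their square roots sum to at most $\sqrt{\ell Y_k}$. Hence, for some $C_0\ge1$, the conditional expectation of $n_{k+s}$ given the first $k$ maps is at most $C_0(1+Y_k/\ell)\,\ell^2/s$.

For $j\le\ell^2$, take $j$ consecutive time blocks of length $\lfloor\ell^2/j\rfloor$ and apply Markov's inequality in each. With $Y^*=\max_{k\le\ell^2}Y_k$, we get
\[
\Pp\big(n_{\ell^2}>4C_0j(1+Y^*/\ell)\big)\le2^{-j}.
\]
For $j>\ell^2$ this is trivial.

On $\{\sigma>\ell^2\}$ the two extreme trajectories agree with random walks whose steps are distributed as $\psi\ONE\{|\psi|\le\ell\}$. These steps have mean at most $1/\ell$ in modulus. The inequalities of Rosenthal and Doob give $\E[(Y^*/\ell)^p;\sigma>\ell^2]\le C_p$. Since $N_a\le1+n_{\ell^2}\ONE\{\sigma>\ell^2\}$, all moments of $N_a$ are bounded.
\end{proof}

\begin{thebibliography}{MRTZ06}

\bibitem[AIM96]{AIM}
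S.~Aspandiiarov, R.~Iasnogorodski, and M.~Menshikov.
Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant.
{\em Ann. Probab.}, 24(2):932--960, 1996.

\bibitem[Arr79]{Arr}
R.~A. Arratia.
{\em Coalescing Brownian motions on the line}.
Ph.D. thesis, University of Wisconsin--Madison, 1979.

\bibitem[DF16]{DF}
A.~A. Dorogovtsev and V.~V. Fomichov.
The rate of weak convergence of the $n$-point motions of Harris flows.
arXiv:1606.01485, 2016.

\bibitem[Ibr62]{Ibr}
I.~A. Ibragimov.
Some limit theorems for stationary processes.
{\em Theory Probab. Appl.}, 7(4):349--382, 1962.

\bibitem[KL24]{KL}
K.~Khanin and L.~Li.
On the rate of convergence to coalescing Brownian motions.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60(1), 2024.
Preprint version: On asymptotic behavior of iterates of piecewise constant monotone maps, arXiv, October 2021.

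\bibitem[Lin22]{Lin}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
{\em Math. Z.}, 15:211--225, 1922.

\bibitem[MRTZ06]{MRTZ}
R.~Munasinghe, R.~Rajesh, R.~Tribe, and O.~Zaboronski.
Multi-scaling of the $n$-point density function for coalescing Brownian motions.
{\em Comm. Math. Phys.}, 268:717--725, 2006.

\bibitem[NT15]{NT}
J.~Norris and A.~Turner.
Weak convergence of the localized disturbance flow to the coalescing Brownian flow.
{\em Ann. Probab.}, 43(3):935--970, 2015.

\bibitem[Pit97]{Pit}
V.~V. Piterbarg.
{\em Expansions and contractions of stochastic flows}.
Ph.D. thesis, University of Southern California, 1997.

\bibitem[R\"ol18]{Rol}
A.~R\"ollin.
On quantitative bounds in the mean martingale central limit theorem.
{\em Statist. Probab. Lett.}, 138:171--176, 2018.

\bibitem[\'SU26]{SU}
P.~\'Sniady and \'A.~Urb\'an.
A ghost particle approach to determinant formulas for coalescing particle systems.
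arXiv:2602.10782, 2026.

\bibitem[TW98]{TW}
B.~T\'oth and W.~Werner.
The true self-repelling motion.
{\em Probab. Theory Related Fields}, 111:375--452, 1998.

\bibitem[War07]{War}
J.~Warren.
Dyson's Brownian motions, intertwining and interlacing.
{\em Electron. J. Probab.}, 12:573--590, 2007.

\bibitem[Zon26]{Zong}
Y.~Zong.
Rates of convergence for localized disturbance flows and Hastings--Levitov$(0)$.
arXiv:2612.14606, 2026.

\end{thebibliography}

\end{document}
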